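\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\GPf}{GPf}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}

\title[Pfister Numbers of Laurent Series Fields]{On The Higher Pfister Numbers of Iterated Laurent Series Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K=\C((t_1))\cdots((t_m))$ and let $d\geq 4$.
We prove that every $n$-dimensional quadratic form in $I^d(K)$ is Witt equivalent to a sum of
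$O(n^{3(d+1)/4})$ $d$-fold Pfister forms, uniformly in $m$.
The previous bound was $O(n^{d-1})$. Together with a logarithmic improvement that is relevant
when $d\leq 7$, this shows that the previous bound is not optimal for any $d\geq 4$.
The new exponent remains valid when $\C$ is replaced by a field of finite $u$-invariant
and characteristic not $2$ in which $-1$ is a square.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic not $2$ and let $I^d(K)$ be the $d$-th power of the
fundamental ideal of the Witt ring $W(K)$. Every $q\in I^d(K)$ can be written as
\[
q=\pm\pi_1\pm\dots\pm\pi_N
\]
with $d$-fold Pfister forms $\pi_1,\dots,\pi_N$. The least possible $N$ is the
\emph{Pfister number} $\Pf_d(q)$. The problem of bounding it in terms of $\dim q$ was
studied by Brosnan, Reichstein and Vistoli \cite{BRV}, who showed that for $d=3$ there is a bound
independent of $K$, and that any such bound is at least exponential.

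Parimala, Suresh and Tignol \cite{PST} approached the problem through the fields
\[
K_m=\C((t_1))\cdots((t_m)),
\]
whose Witt rings are the group algebras of elementary abelian $2$-groups over $\F_2$.
Write $\Pf_d(n)$ for the supremum of $\Pf_d(q)$ over all $m$ and all $q\in I^d(K_m)$ of dimension
at most $n$. They showed that $\Pf_1(n)$ and $\Pf_2(n)$ grow linearly.
Raczek \cite{Raczek} proved that $\Pf_3(n)\leq n^2/8$, and Lorenz \cite[Theorem~7.6]{Lorenz},
working over rigid fields, obtained
\begin{equation}\label{EQ:lorenz}
\Pf_d(n)=O(n^{d-1})
\end{equation}
for every $d\geq 3$.

Recently, Huang, Ofek and Reichstein \cite[Theorem~1.2]{HOR} proved the lower bound
\begin{equation}\label{EQ:lower}
\Pf_d(n)>\frac{n^2}{9\cdot 4^d\log_2 n}\qquad(d\geq 3,\ n\geq 2^{d+4}).
\end{equation}
They asked for the rate of growth of $\Pf_d(n)$, and raised the question of whether
\eqref{EQ:lorenz} is optimal \cite[\S5]{HOR}. They also asked about the analogous function $\lambda_d(n)$,
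in which $\Pf_d(q)$ is replaced by the symbol length $\lambda_d(q)$ of the class of $q$ in
$I^d/I^{d+1}\cong H^d(K_m,\mathbb{Z}/2)$. The upper bound for $\lambda_d(n)$ recorded there
is the one inherited from \eqref{EQ:lorenz}.

Our aim is to show that \eqref{EQ:lorenz} is not optimal for any $d\geq 4$, and that
its exponent is too large by a positive proportion when $d$ is large.

\begin{thm}\label{TH:main}
Let $d\geq 4$. Then, with implied constants depending only on $d$:
\begin{enumerate}[label=(\roman*)]
\item $\Pf_d(n)=O\big(n^{3(d+1)/4}\big)$;
\item $\Pf_d(n)=O\big(n^{d-1}/(\log n)^{d-2}\big)$;
\item $\lambda_d(n)\leq n^{\lfloor d/2\rfloor+1}$.
\end{enumerate}
\end{thm}

Part (i) is the main result. It lowers the exponent of \eqref{EQ:lorenz} for all $d\geq 8$,
and (ii) covers $4\leq d\leq 7$. The theorem settles the optimality question, but it falls short of determining
the rate of growth: for every $d\geq 4$ a gap remains between our bounds and \eqref{EQ:lower}.
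Nor does it decide whether Pfister numbers in $I^d$, $d\geq 4$, are bounded in terms of the dimension
over arbitrary fields.

By a theorem of Berman \cite{Berman}, $I^d(K_m)$ is the binary Reed--Muller code of order $m-d$ and length $2^m$, and
the nonzero scaled $d$-fold Pfister forms are its words of minimum weight;
see \cite[\S\S2--3]{HOR}. Thus, (i) can be restated as follows.

\begin{cor}
Let $m\geq d\geq 4$. Every word of weight $n$ in the binary Reed--Muller code of order $m-d$ and
length $2^m$ is a sum of $O(n^{3(d+1)/4})$ words of minimum weight. The implied constant depends only on $d$.
\end{cor}

One can obtain \eqref{EQ:lorenz} by taking residues with respect to one variable at a time, and
then each unit of degree costs a factor of $n$.
To prove (i), we divide the variables into about $n^{1/4}$ blocks of size about $n^{3/4}$, and treat
the blocks in pairs. The contributions of the $n$ diagonal entries to a pair of blocks span a space
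consisting of forms of dimension at most $4n$. We split the $I$-adic filtration inside this
space, rather than by means of monomials, so that the homogeneous components still have small dimension.
Working inside the span of partial products is a familiar device in algebraic complexity;
compare the identity test of Raz and Shpilka \cite{RS}.
Part (ii) is an application of the method of logarithmic blocks, due to Lupanov \cite{Lupanov} and
to Arlazarov, Dinic, Kronrod and Farad\v{z}ev \cite{ADKF}.

Section~\ref{sec:prelim} describes the Witt ring of $K_m$ and its filtration.
Section~\ref{sec:elementary} contains the elementary bounds needed later, as well as the proof of (iii).
The construction for pairs of blocks is carried out in Section~\ref{sec:pairs}, and
is used in Section~\ref{sec:proof} to prove (i). We prove (ii) in Section~\ref{sec:log}.
In Section~\ref{sec:coeff}, we extend (i) to Laurent series over fields of finite $u$-invariant.

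\subsection*{Notation}

Vector spaces and tensor products are over $\F_2$, and $V,V_1,V_2,\dots$ denote
finite-dimensional vector spaces. The group algebra $\F_2[V]$ is denoted $R(V)$,
and its basis element corresponding to $x\in V$ is denoted $\qf{x}$. We set
\[
\pf{x}=1+\qf{x},\qquad \pf{x_1,\dots,x_d}=\pf{x_1}\cdots\pf{x_d}.
\]
The augmentation ideal of $R(V)$ is $I(V)$, and its powers are $I^d(V)$, or just $I^d$.
Every $\xi\in R(V)$ equals $\sum_{x\in S}\qf{x}$ for a unique $S\subseteq V$, and we call
$\wt\xi:=|S|$ the \emph{weight} of $\xi$.
The letter $C$ stands for a positive constant depending only on $d$, which may change from line to line.

\section{Preliminaries}
\label{sec:prelim}

We collect some facts about the rings $R(V)$. Further details can be found in
\cite[\S\S1--2]{PST} and \cite[\S3]{HOR}.

\subsection{The Witt ring of $K_m$}
\label{subsec:witt}

Let $V=\F_2^m$. By Springer's theorem on complete discretely valued fields
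\cite[Chapter~VI, \S1]{Lam}, sending $\qf{x}$ to the form $\qf{t_1^{x_1}\cdots t_m^{x_m}}$ defines an isomorphism
$R(V)\cong W(K_m)$. It maps $I^d(V)$ onto $I^d(K_m)$, and $\pf{x_1,\dots,x_d}$ to a $d$-fold Pfister form.
A form of dimension at most $n$ corresponds to an element of weight at most $n$.

By a \emph{$d$-flat} we mean an element $\qf{x_0}\pf{x_1,\dots,x_d}$ of $R(V)$, possibly zero.
For $\xi\in I^d$, let $\GPf_d(\xi)$ be the least number of $d$-flats with sum $\xi$. Clearly,
\begin{equation}\label{EQ:product}
\GPf_{a+b}(\xi\eta)\leq \GPf_a(\xi)\GPf_b(\eta)\qquad(\xi\in I^a,\ \eta\in I^b).
\end{equation}
Since $\qf{x_0}\pf{x_1}=\pf{x_0}+\pf{x_0+x_1}$, we have $\Pf_d(\xi)\leq 2\GPf_d(\xi)$ for $d\geq 1$.
It is therefore enough to bound $\GPf_d$.

A linear map $V\to V'$ induces a ring homomorphism $R(V)\to R(V')$ taking $I^d(V)$ into $I^d(V')$.
Applying this to a projection onto a subspace $V'\subseteq V$ gives
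\begin{equation}\label{EQ:subspace}
I^d(V)\cap R(V')=I^d(V').
\end{equation}
In particular, when studying an element of weight at most $n$, we may assume that $\dim V\leq n$.

\subsection{The filtration}
\label{subsec:filtration}

Let $e_1,\dots,e_m$ be a basis of $V$. Put $b_i=\pf{e_i}$ and $b_J=\prod_{i\in J}b_i$ for
$J\subseteq\{1,\dots,m\}$. Then $b_i^2=0$, the monomials $b_J$ form a basis of $R(V)$, and
$I^h$ is spanned by those with $|J|\geq h$. Writing $\supp x$ for the set of indices of the nonzero coordinates of $x$, we have
\begin{equation}\label{EQ:monomials}
\qf{x}=\sum_{J\subseteq\supp x}b_J.
\end{equation}
Let $\tau_h:R(V)\to I^h$ be the projection killing the $b_J$ with $|J|<h$. It depends on the basis, and
is the identity when $h\leq 0$.

Let $U$ be a subspace of $R(V)$. A \emph{$d$-splitting} of $U$ is a decomposition
$U=U_0\oplus\dots\oplus U_d$ such that
\[
U\cap I^h=U_h\oplus\dots\oplus U_d\qquad(0\leq h\leq d).
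\]
One always exists: take $U_d=U\cap I^d$, and for $a<d$ let $U_a$ be a complement of
$U\cap I^{a+1}$ in $U\cap I^a$.

\begin{lem}\label{LM:splitting}
Let $V=V_1\oplus\dots\oplus V_r$, so that $R(V)=R(V_1)\otimes\dots\otimes R(V_r)$. For each $j$, let
$U_j=\bigoplus_{a=0}^d U_{j,a}$ be a $d$-splitting of a subspace $U_j\subseteq R(V_j)$. Then
\[
(U_1\otimes\dots\otimes U_r)\cap I^d(V)=\bigoplus_{a_1+\dots+a_r\geq d}U_{1,a_1}\otimes\dots\otimes U_{r,a_r}.
\]
\end{lem}

\begin{proof}
For $a<d$, the space $U_{j,a}$ is contained in $I^a(V_j)$ and meets $I^{a+1}(V_j)$ trivially.
Enlarge it to a complement $R_{j,a}$ of $I^{a+1}(V_j)$ in $I^a(V_j)$, and put $R_{j,d}=I^d(V_j)$.
This is a $d$-splitting of $R(V_j)$. Since $I(V)$ is generated by $I(V_1),\dots,I(V_r)$,
\[
I^d(V)=\sum_{h_1+\dots+h_r=d}\ \bigotimes_{j} I^{h_j}(V_j)
=\bigoplus_{a_1+\dots+a_r\geq d}\ \bigotimes_j R_{j,a_j}.
\]
The lemma follows because $\bigotimes_jU_{j,a_j}\subseteq\bigotimes_j R_{j,a_j}$ for all $a_1,\dots,a_r$.
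\end{proof}

\subsection{Blocks}
\label{subsec:blocks}

Fix a decomposition $V=V_1\oplus\dots\oplus V_t$, whose summands we call \emph{blocks}, and
write $x=x_1+\dots+x_t$ accordingly. For $P\subseteq\{1,\dots,t\}$, put
\[
V_P=\bigoplus_{i\in P}V_i,\qquad
p_P(x)=\prod_{i\in P}\pf{x_i},\qquad
x_{<P}=\sum_{i<\min P}x_i,
\]
with the conventions $p_\emptyset(x)=1$ and $x_{<\emptyset}=x$.

\begin{lem}\label{LM:telescope}
\begin{enumerate}[label=(\roman*)]
\item For all $h\geq 0$ and $x\in V$,
\[
\qf{x}=\sum_{|P|<h}p_P(x)+\sum_{|P|=h}p_P(x)\qf{x_{<P}}.
\]
\item If $T\subseteq V$ and $\sum_{x\in T}\qf{x}\in I^d$, then for every $P$, the elements
$\sum_{x\in T}p_P(x)$ and $\sum_{x\in T}p_P(x)\qf{x_{<P}}$ belong to $I^d$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\qf{x}=\prod_i(1+\pf{x_i})=\sum_Qp_Q(x)$. Group the sets $Q$ with $|Q|\geq h$
according to the set $P$ of their $h$ largest elements. The group corresponding to $P$ sums to
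$p_P(x)\qf{x_{<P}}$.

(ii) We have $p_P(x)=\sum_{Q\subseteq P}\qf{\sum_{i\in Q}x_i}$. Thus, each of the two elements
is a sum of images of $\sum_{x\in T}\qf{x}$ under ring endomorphisms induced by linear maps $V\to V$.
\end{proof}

\section{Elementary Bounds}
\label{sec:elementary}

We record two bounds in which the weight and the dimension of $V$ appear separately.
The second is a form of \eqref{EQ:lorenz}.
Throughout this section, we fix a basis of $V$ and take the blocks to be the coordinate lines.
Then $p_J(x)=b_J$ if $J\subseteq\supp x$, and $p_J(x)=0$ otherwise.

\begin{lem}\label{LM:two-flats}
Every $\xi\in R(V)$ is the sum of at most $\wt\xi$ $2$-flats and an element $\xi'$ of weight at most $2$.
If $\xi\in I^2$, then $\xi'=0$.
\end{lem}

\begin{proof}
As long as the weight is at least $3$, it can be decreased by means of
\[
\qf{x}+\qf{y}+\qf{z}=\qf{x}\pf{x+y,x+z}+\qf{x+y+z}.
\]
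If $\xi\in I^2$, then $\xi'\in I^2$. By \eqref{EQ:monomials}, $I^2$ has no elements of weight $1$ or $2$.
\end{proof}

\begin{lem}\label{LM:basic}
Let $s\geq\max\{1,\dim V\}$ and let $\xi\in R(V)$.
\begin{enumerate}[label=(\roman*)]
\item If $h\geq 1$, then $\GPf_h(\tau_h\xi)\leq s^{h-1}\wt\xi$.
\item If $h\geq 2$ and $\xi\in I^h$, then $\GPf_h(\xi)\leq s^{h-2}\wt\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Lemma~\ref{LM:telescope}(i), applied with $h-1$ in place of $h$, gives
\[
\tau_h\qf{x}=\qf{x}+\sum_{|J|\leq h-1}p_J(x)=\sum_{|J|=h-1}p_J(x)\pf{x_{<J}}.
\]
This is a sum of at most $s^{h-1}$ $h$-flats.

(ii) Write $\xi=\sum_{x\in S}\qf{x}$. If $|J|<h$, then $\sum_{x\in S}p_J(x)=0$, because this
is the $b_J$-term of $\xi$. Applying Lemma~\ref{LM:telescope}(i) with $h-2$ in place of $h$, we get
\[
\xi=\sum_{|J|=h-2}b_J\xi_J,\qquad\text{where}\quad
\xi_J=\sum_{x\in S,\ J\subseteq\supp x}\qf{x_{<J}}.
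\]
By Lemma~\ref{LM:telescope}(ii), $b_J\xi_J\in I^h$. The monomials of $\xi_J$ involve no $b_i$ with $i\in J$,
so $\xi_J\in I^2$. Since $\wt\xi_J\leq\wt\xi$, Lemma~\ref{LM:two-flats} shows that $b_J\xi_J$ is a sum
of at most $\wt\xi$ $h$-flats.
\end{proof}

The bound on symbol length needs no more than \eqref{EQ:monomials}.

\begin{proof}[Proof of Theorem~\ref{TH:main}(iii)]
Let $\xi=\sum_{x\in S}\qf{x}\in I^d(V)$ with $|S|\leq n$. We may assume that $m:=\dim V\leq n$. Then
\[
\xi\equiv\sum_{x\in S}\ \sum_{\substack{j_1<\dots<j_d\\ j_1,\dots,j_d\in\supp x}}b_{j_1}\cdots b_{j_d}\pmod{I^{d+1}}.
\]
Fix $x$ and the indices $j_2,j_4,\dots$ in even positions. There are at most $n\cdot m^{\lfloor d/2\rfloor}$
ways to do so. Put $j_0=0$ and, if $d$ is odd, $j_{d+1}=m+1$.
The indices $j_l$ in odd positions now range independently over the sets
$A_l=\{j\in\supp x: j_{l-1}<j<j_{l+1}\}$. The corresponding terms sum to
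\[
\prod_{l\text{ even}}b_{j_l}\cdot\prod_{l\text{ odd}}\Big(\sum_{j\in A_l}b_j\Big),
\]
where $1\leq l\leq d$. Since $\sum_{j\in A_l}b_j\equiv\pf{\sum_{j\in A_l}e_j}$ modulo $I^2$, this product is congruent to a
$d$-fold Pfister form modulo $I^{d+1}$.
\end{proof}

\section{Pairs of Blocks}
\label{sec:pairs}

This section contains the main construction. Fix $d\geq 1$, $n\geq 1$ and a set $S\subseteq V$ with
$|S|\leq n$. A subset $T\subseteq S$ is called \emph{$d$-balanced} if $\sum_{x\in T}\qf{x}\in I^d$.
Two maps $f,f':S\to R(V)$ are called \emph{$d$-equivalent} if
\[
\sum_{x\in T}f(x)=\sum_{x\in T}f'(x)\qquad\text{for every $d$-balanced }T\subseteq S.
\]
We wish to replace $x\mapsto\qf{x}$ by a $d$-equivalent map whose values are short sums of $d$-flats.
By Lemma~\ref{LM:telescope}(i), it is enough to do this for the maps $p_P$ with $|P|<d$.

\begin{prp}\label{PR:pairs}
Let $V=V_1\oplus\dots\oplus V_t$ with $\dim V_i\leq s$ for all $i$, where $s\geq 1$.
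Let $P\subseteq\{1,\dots,t\}$ satisfy $1\leq|P|\leq d$, and put $r=\lceil|P|/2\rceil$.
Then there is a map $\theta_P:S\to I^d$ which is $d$-equivalent to $p_P$ and satisfies
\[
\GPf_d(\theta_P(x))\leq 2^{d+1}d^{\,r-1}\cdot n^{r-1}s^{d-2r+1}\qquad\text{for all }x\in S.
\]
\end{prp}

\begin{proof}
Partition $P$ into sets $P_1,\dots,P_r$ with $|P_j|=2$ for $j<r$ and $|P_r|\in\{1,2\}$.
Put $u_j(x)=p_{P_j}(x)\in R(V_{P_j})$, so that
\[
p_P(x)=u_1(x)\cdots u_r(x).
\]
We define $\theta_P$ in Step~1, prove the equivalence in Step~2 and count flats in Step~3.

\medskip

\noindent{\it Step 1.}
For $j<r$, let $U_j\subseteq R(V_{P_j})$ be the span of $\{u_j(x):x\in S\}$.
Each $u_j(x)$ is a $2$-fold Pfister form. Thus, $U_j\subseteq I^2$, and
\begin{equation}\label{EQ:small-weight}
\wt u\leq 4n\qquad\text{for every }u\in U_j.
\end{equation}
Choose a $d$-splitting $U_j=\bigoplus_aU_{j,a}$. If $r\geq 2$, then $d\geq|P|\geq 3$, so
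$U_{j,0}=U_{j,1}=0$. We may therefore write
\[
u_j(x)=\sum_{a=2}^d u_{j,a}(x),\qquad u_{j,a}(x)\in U_{j,a}\subseteq U_j\cap I^a.
\]

For the last factor, choose a basis of $V_{P_r}$ and let $U_r=R(V_{P_r})$. We give $U_r$ the $d$-splitting in which
$U_{r,a}$ is spanned by the monomials of degree $a$ for $a<d$, and $U_{r,d}=I^d(V_{P_r})$.
For $h\leq d$, the projection of $U_r$ onto $\bigoplus_{a\geq h}U_{r,a}$ is then $\tau_h$.

Let $\mathbf a=(a_1,\dots,a_{r-1})$ range over $\{2,\dots,d\}^{r-1}$, and write
$|\mathbf a|=a_1+\dots+a_{r-1}$. (When $r=1$ there is a single, empty, $\mathbf a$.) Define
\begin{equation}\label{EQ:theta-P}
\theta_P(x)=\sum_{\mathbf a}u_{1,a_1}(x)\cdots u_{r-1,a_{r-1}}(x)\cdot\tau_{d-|\mathbf a|}\big(u_r(x)\big).
\end{equation}

\medskip

\noindent{\it Step 2.}
The space $U=U_1\otimes\dots\otimes U_r\subseteq R(V_P)$ is the direct sum of the spaces
$U_{1,a_1}\otimes\dots\otimes U_{r,a_r}$. Let $\Pi:U\to U$ be the projection onto the summands with
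$a_1+\dots+a_r\geq d$. Then $p_P(x)\in U$, and \eqref{EQ:theta-P} says that $\theta_P(x)=\Pi(p_P(x))$.

Let $T\subseteq S$ be $d$-balanced and put $\eta=\sum_{x\in T}p_P(x)$.
By Lemma~\ref{LM:telescope}(ii) and \eqref{EQ:subspace}, we have $\eta\in U\cap I^d(V_P)$.
Lemma~\ref{LM:splitting} now gives
\[
\eta=\Pi(\eta)=\sum_{x\in T}\theta_P(x).
\]
Hence $\theta_P$ is $d$-equivalent to $p_P$.

\medskip

\noindent{\it Step 3.}
Fix $x$ and $\mathbf a$. We choose integers $h_1,\dots,h_r$ such that
\[
h_1+\dots+h_r=d,\qquad 2\leq h_j\leq a_j\ \ (j<r),\qquad h_r\geq 1,
\]
and $\tau_{d-|\mathbf a|}(u_r(x))=\tau_{h_r}(u_r(x))$.
If $|\mathbf a|\leq d-1$, take $h_j=a_j$ for $j<r$ and $h_r=d-|\mathbf a|$.
Otherwise, take $h_r=1$ and choose $h_j\in\{2,\dots,a_j\}$ with $h_1+\dots+h_{r-1}=d-1$.
This is possible because $2(r-1)\leq|P|-1\leq d-1<|\mathbf a|$.
In the second case both projections fix $u_r(x)$, since $u_r(x)\in I$.

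Every $V_{P_j}$ has dimension at most $2s$. For $j<r$, Lemma~\ref{LM:basic}(ii) and
\eqref{EQ:small-weight} give
\[
\GPf_{h_j}(u_{j,a_j}(x))\leq 4n\,(2s)^{h_j-2}.
\]
Since $\wt u_r(x)\leq 4$, Lemma~\ref{LM:basic}(i) gives
\[
\GPf_{h_r}\big(\tau_{h_r}(u_r(x))\big)\leq 4\,(2s)^{h_r-1}.
\]
By \eqref{EQ:product}, the $\mathbf a$-th term of \eqref{EQ:theta-P} is a sum of at most
\[
4^rn^{r-1}(2s)^{d-2r+1}=2^{d+1}n^{r-1}s^{d-2r+1}
\]
$d$-flats. As there are at most $d^{\,r-1}$ terms, the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{TH:main}(i)}
\label{sec:proof}

We prove a slightly stronger statement, which will be needed again in Section~\ref{sec:coeff}.

\begin{thm}\label{TH:pointwise}
Let $d,n\geq 1$ and let $S\subseteq V$ satisfy $|S|\leq n$. There is a map $\theta:S\to I^d$
which is $d$-equivalent to $x\mapsto\qf{x}$ and satisfies
\[
\GPf_d(\theta(x))\leq C\,n^{(3d-1)/4}\qquad\text{for all }x\in S.
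\]
\end{thm}

\begin{proof}
By \eqref{EQ:subspace}, we may assume that $S$ spans $V$. Put $t=\lceil n^{1/4}\rceil$ and $s=t^3$.
Then $\dim V\leq n\leq t^4$, so $V$ is a direct sum of $t$ blocks of dimension at most $s$.
With $\theta_P$ as in Proposition~\ref{PR:pairs}, define
\[
\theta(x)=\sum_{1\leq|P|<d}\theta_P(x)+\sum_{|P|=d}p_P(x)\qf{x_{<P}}.
\]
A $d$-balanced set has even cardinality, so $p_\emptyset$ is $d$-equivalent to $0$.
By Lemma~\ref{LM:telescope}(i) and Proposition~\ref{PR:pairs}, $\theta$ is $d$-equivalent to $x\mapsto\qf{x}$.

Let $1\leq k<d$ and $r=\lceil k/2\rceil$. There are at most $t^k\leq t^{2r}$ sets $P$ of cardinality $k$.
Together they contribute at most
\[
C\cdot t^{2r}\cdot t^{4(r-1)}\cdot t^{3(d-2r+1)}=C\,t^{3d-1}
\]
$d$-flats to $\theta(x)$. The second sum consists of at most $t^d\leq t^{3d-1}$ $d$-flats.
Since $t\leq 2n^{1/4}$, this gives the required bound.
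\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main}(i)]
Let $\xi=\sum_{x\in S}\qf{x}\in I^d$ with $|S|\leq n$. The set $S$ is itself $d$-balanced, so
$\xi=\sum_{x\in S}\theta(x)$ with $\theta$ as in Theorem~\ref{TH:pointwise}. Therefore,
\[
\Pf_d(\xi)\leq 2\GPf_d(\xi)\leq C\,n\cdot n^{(3d-1)/4}=C\,n^{3(d+1)/4}.\qedhere
\]
\end{proof}

\begin{remark}
The size of the blocks is determined by the following balance. Each additional pair in
Proposition~\ref{PR:pairs} costs a factor $t^2$ for the choice of the two blocks and a factor $n$ for
\eqref{EQ:small-weight}, and it saves a factor $s^2$. With $ts=n$, these cancel precisely when $t=n^{1/4}$.
It is essential that the splittings of Step~1 are taken inside the spaces $U_j$.
The monomial component of degree $2$ of $u_j(x)$ can have weight of order $s^2$,
and using it would remove the saving.
\end{remark}

\section{Blocks of Logarithmic Size}
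\label{sec:log}

For $d\leq 7$, the exponent $3(d+1)/4$ is no smaller than $d-1$. In this range we improve
\eqref{EQ:lorenz} by using blocks so small that many entries of the form have the same components in them.

\begin{proof}[Proof of Theorem~\ref{TH:main}(ii)]
We may assume that $n$ is large enough for
\[
\ell:=\lfloor d^{-2}\log_2n\rfloor-1
\]
to be positive. Put $w=2^{d(\ell+1)}$, and note that $w^d\leq n$.
By \eqref{EQ:subspace} and Lemma~\ref{LM:basic}(ii),
\begin{equation}\label{EQ:light}
\GPf_d(\eta)\leq w^{d-1}\leq n\qquad\text{for all $\eta\in I^d$ with }\wt\eta\leq w.
\end{equation}

Let $\xi=\sum_{x\in S}\qf{x}\in I^d(V)$ with $|S|\leq n$ and $\dim V\leq n$.
Write $V$ as a direct sum of $t=\lceil n/\ell\rceil$ blocks of dimension at most $\ell$.
By Lemma~\ref{LM:telescope}, $\xi$ is the sum of the elements
\[
\xi_P=\begin{cases}
\sum_{x\in S}p_P(x) & \text{if }|P|<d-2,\\
\sum_{x\in S}p_P(x)\qf{x_{<P}} & \text{if }|P|=d-2,
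\end{cases}
\]
and each of them lies in $I^d$. We claim that $\GPf_d(\xi_P)\leq 2n$.

If $|P|<d-2$, then $\xi_P\in R(V_P)$. Hence $\wt\xi_P\leq|V_P|\leq w$, and \eqref{EQ:light} applies.

Suppose that $|P|=d-2$. For $v\in V_P$, let $\eta_v$ be the sum of $\qf{x_{<P}}$ over those
$x\in S$ whose projection to $V_P$ is $v$. Then
\[
\xi_P=\sum_{v\in V_P}p_P(v)\,\eta_v\qquad\text{and}\qquad\sum_{v\in V_P}\wt\eta_v\leq n.
\]
By Lemma~\ref{LM:two-flats}, $\eta_v$ is the sum of at most $\wt\eta_v$ $2$-flats and an element $\eta'_v$
of weight at most $2$. Consequently, $\xi_P$ is the sum of at most $n$ $d$-flats and
$\xi'_P=\sum_vp_P(v)\eta'_v$. In particular, $\xi'_P\in I^d$. Moreover,
\[
\wt\xi'_P\leq 2^{(d-2)\ell}\cdot 2^{d-2}\cdot 2\leq w,
\]
so the claim follows from \eqref{EQ:light}.

There are at most $(t+1)^{d-2}$ sets $P$ with $|P|\leq d-2$. Thus,
\[
\GPf_d(\xi)\leq 2n(t+1)^{d-2}\leq C\,\frac{n^{d-1}}{(\log n)^{d-2}}.\qedhere
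\]
\end{proof}

\section{Coefficient Fields of Finite $u$-Invariant}
\label{sec:coeff}

We finish by extending Theorem~\ref{TH:main}(i) beyond rigid fields.
Let $k$ be a field of characteristic not $2$ in which $-1$ is a square, and suppose that
$u(k)<\infty$, that is, the anisotropic quadratic forms over $k$ have bounded dimension.
Examples are function fields of complex varieties and $p$-adic fields containing $\sqrt{-1}$.
By a theorem of Krashen \cite[\S2]{Krashen} (see also Saltman \cite{Saltman}), there is
an integer $B\geq 1$ such that, for every $a\geq 1$, every element of $I^a(k)$ is a sum of at most $B$ $a$-fold Pfister forms.

\begin{thm}
Let $k$ and $B$ be as above, let $K=k((t_1))\cdots((t_m))$ and let $d\geq 1$.
Then every $n$-dimensional form $q\in I^d(K)$ satisfies
\[
\Pf_d(q)\leq C\,B\,n^{3(d+1)/4},
\]
where $C$ depends only on $d$.
\end{thm}

\begin{proof}
Since $-1$ is a square in $k$, the ring $W(k)$ is an $\F_2$-algebra. Springer's theorem gives
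\[
W(K)=W(k)\otimes R(V)\qquad\text{and}\qquad I^d(K)=\sum_{a=0}^dI^a(k)\otimes I^{d-a}(V),
\]
where $V=\F_2^m$. Diagonalizing $q$, we can write $q=\sum_{x\in S}c_x\otimes\qf{x}$ with
$c_x\in W(k)$ and $|S|\leq n$.

Put $W_0=\{0,1\}\subseteq W(k)$ and $W_d=I^d(k)$. For $0<a<d$, let $W_a$ be a complement of $I^{a+1}(k)$ in $I^a(k)$.
Then $W(k)=\bigoplus_aW_a$ and
\[
I^d(K)=\bigoplus_{a=0}^dW_a\otimes I^{d-a}(V).
\]
Let $c_{x,a}$ be the component of $c_x$ in $W_a$. It follows that $q=q_0+\dots+q_d$, where
\[
q_a=\sum_{x\in S}c_{x,a}\otimes\qf{x}\in W_a\otimes I^{d-a}(V).
\]
The element $q_d$ is a sum of at most $Bn$ scaled $d$-fold Pfister forms.

Now let $a<d$, and let $\theta_a$ be the map provided by Theorem~\ref{TH:pointwise} with $d-a$ in place of $d$.
For every linear functional $\phi$ on $W_a$, the set $\{x\in S:\phi(c_{x,a})=1\}$ is
$(d-a)$-balanced. Hence $q_a$ and $\sum_xc_{x,a}\otimes\theta_a(x)$ have the same image under
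$\phi\otimes\mathrm{id}$. As this holds for all $\phi$,
\[
q_a=\sum_{x\in S}c_{x,a}\otimes\theta_a(x).
\]
Each $c_{x,a}$ is a sum of at most $B$ $a$-fold Pfister forms, so $q_a$ is a sum of at most
$C\,B\,n^{3(d-a+1)/4}$ scaled $d$-fold Pfister forms. Summing over $a$, and writing each scaled
Pfister form as a sum of two Pfister forms, completes the proof.
\end{proof}

\end{document}
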